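\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{rk}[equation]{Remark}

\newcommand{\F}{\mathcal{F}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\gen}[1]{\langle #1\rangle}
\renewcommand{\phi}{\varphi}

\title[Fusion systems over abelian $2$-groups]{A short proof of Henke's characterization of saturated fusion systems over abelian $2$-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Henke proved that a finite $2$-group is abelian if it carries a saturated fusion system in which every element is conjugate to a central one. We derive this in a few lines from the saturation axioms, by considering a non-commuting pair of elements whose orders have the least possible sum. The same argument proves the theorem of Camina--Herzog from Sylow's theorem alone.
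\end{abstract}

\maketitle

\textit{\textbf{Keywords:} Saturated fusion systems, abelian Sylow subgroups, defect groups}

\section{Introduction}

The purpose of this note is to show that a theorem of Henke \cite[Theorem~1]{Henke}, which settled a conjecture of K\"ulshammer--Navarro--Sambale--Tiep \cite{KNST}, follows directly from the axioms for a saturated fusion system. Our notation is that of \cite{AKO}, and all groups are finite. The theorem reads as follows.

\begin{theorem}[Henke]\label{main}
Suppose that $S$ is a $2$-group and that $\F$ is a saturated fusion system on $S$. If $\Hom_\F(\gen{x},Z(S))$ is non-empty for every $x\in S$, then $S$ is abelian.
\end{theorem}

The proof in \cite{Henke}, which is the simplest one we know of in the literature, first shows that the involutions of $S$ commute, so that $U=\Omega_1(S)$ is elementary abelian and strongly closed. It then applies induction to the factor system $\F/U$. This requires three further results: that $\F/U$ is saturated, that its morphisms are induced by those of $\F$, and that fusion in a saturated system over an abelian group is controlled by automorphisms of that group.

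Our proof needs neither factor systems nor strongly closed subgroups nor any theorem on control of fusion. It has two steps, each of which uses one saturation axiom. In Step~1, the extension axiom shows that a non-commuting pair of elements with least sum of orders consists of involutions. In Step~2, the Sylow axiom rules out such a pair. Step~2 is the dihedral argument from the first two steps of Henke's proof. Our contribution is Step~1, which replaces the passage to $\F/U$. It lowers the order of an element by dividing it by a central element with the same square, a device familiar from proofs of the basis theorem for abelian groups.

\smallskip

For the fusion system of a group, Theorem~\ref{main} specializes to an older result \cite[Theorem~6]{CH}.

\begin{corollary}[Camina--Herzog]\label{CorCH}
If every conjugacy class of $2$-elements in a group $G$ has odd size, then $G$ has abelian Sylow $2$-subgroups.
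\end{corollary}

Camina and Herzog, who also begin by showing that the involutions in a Sylow $2$-subgroup $S$ commute, go on to use Goldschmidt's classification \cite{Gold} of groups with a strongly closed abelian $2$-subgroup. Henke \cite[Remark~2.1]{Henke} gave an elementary alternative, which shows that $N_G(\Omega_1(S))$ controls fusion and then passes to a quotient of this normalizer. In Remark~\ref{groups} we obtain Corollary~\ref{CorCH} using only Sylow's theorem.

\smallskip

Theorem~\ref{main} was motivated by block theory. Henke deduces from it that a $2$-block $B$ has abelian defect groups if every $B$-subsection is major, or if the stable center of $B$ is symmetric \cite[Corollaries~2 and~3]{Henke}. Those deductions are unchanged and we do not repeat them. She also points out that the analogue of Theorem~\ref{main} is false for the primes $3$, $5$ and $7$; see \cite{KNST,RV} for the examples. Step~1 nevertheless works at every prime, as we record in Remark~\ref{odd}.

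\section{Proofs}

We write $o(x)$ for the order of an element $x$. Let $\F$ be a saturated fusion system on a $p$-group $S$. We use only the following parts of the saturation axioms \cite[Definition~1.2]{BLO}; see also \cite[Proposition~I.2.5]{AKO}.

\smallskip

\noindent{\em Extension axiom.} If $\phi\in\Hom_\F(P,S)$ and $\phi(P)$ is fully centralized, then $\phi$ extends to a morphism in $\Hom_\F(PC_S(P),S)$.

\smallskip

\noindent{\em Sylow axiom.} If $Q\leq S$ is fully normalized, then $\Aut_S(Q)$ is a Sylow $p$-subgroup of $\Aut_\F(Q)$.

\smallskip

Both will be applied to subgroups of $Z(S)$. Such a subgroup is fully centralized and fully normalized, because its centralizer and its normalizer are equal to $S$.

\begin{proof}[Proof of Theorem~\ref{main}]
Assume that $S$ is not abelian, and choose non-commuting elements $x,y\in S$ with $o(x)+o(y)$ as small as possible.

\smallskip

\noindent{\em Step~1: $x$ and $y$ are involutions.} As $x\neq 1$, we have $o(x^2)<o(x)$, so $x^2$ commutes with $y$ by minimality. Thus $x,y\in C_S(x^2)$. Pick $\phi\in\Hom_\F(\gen{x},Z(S))$ and put $z:=\phi(x)$. By the extension axiom, the restriction of $\phi$ to $\gen{x^2}$ extends to some $\psi\in\Hom_\F(C_S(x^2),S)$. Set $u:=\psi(x)z^{-1}$. Since $z$ is central and $\psi$ is injective,
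\[
u^2=\psi(x^2)z^{-2}=1
\qquad\text{and}\qquad
[u,\psi(y)]=\psi([x,y])\neq 1.
\]
As $o(\psi(y))=o(y)$, minimality gives $o(x)\leq o(u)\leq 2$. So $x$ is an involution, and by symmetry so is $y$.

\smallskip

\noindent{\em Step~2: The contradiction.} Put $t:=xy$. By Step~1, $t^x=yx=t^{-1}$, and $yx\neq t$. Hence conjugation by $x$ is an element of order $2$ in $\Aut_\F(\gen{t})$. By hypothesis, $\gen{t}$ is isomorphic in $\F$ to a subgroup $Q$ of $Z(S)$, so $\Aut_\F(Q)\cong\Aut_\F(\gen{t})$ has even order. As $\Aut_S(Q)=1$, this contradicts the Sylow axiom.
\end{proof}

\begin{rk}[A direct proof of Corollary~\ref{CorCH}]\label{groups}
Let $G$ be a counterexample. Among the non-commuting pairs $x,y\in G$ for which $\gen{x,y}$ is a $2$-group, choose one with $o(x)+o(y)$ minimal. Then $\gen{x,y}\leq C:=C_G(x^2)$. The subgroup $C_G(x)$ has odd index in $C$, so $x$ lies in the center of a Sylow $2$-subgroup $T$ of $C$. By Sylow's theorem, $\gen{x,y}^c\leq T$ for some $c\in C$. The element $u:=x^cx^{-1}$ of $T$ satisfies
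\[
u^2=(x^2)^cx^{-2}=1
\qquad\text{and}\qquad
[u,y^c]=[x,y]^c\neq 1.
\]
So $x$ is an involution by minimality, and likewise $y$ is an involution. Now $x$ inverts the $2$-element $t:=xy$ without centralizing it. Thus $|N_G(\gen{t}):C_G(t)|$ is even, although it divides the odd number $|G:C_G(t)|$.
\end{rk}

\begin{rk}[Arbitrary primes]\label{odd}
Let $p$ be any prime, and let $\F$ be a saturated fusion system on a $p$-group $S$ in which every element is $\F$-conjugate to an element of $Z(S)$. Step~1, with $p$-th powers in place of squares, shows that if $S$ is not abelian then it contains two non-commuting elements of order $p$. In other words, $S$ is abelian if and only if $\Omega_1(S)$ is abelian. The assumption $p=2$ is therefore needed only in Step~2, where we use that an involution inverts its product with any other involution.
\end{rk}

\end{document}
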